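\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}} \newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}} \newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{O}} \newcommand{\paD}{{\partial\D}}
\newcommand{\Ac}{\mathcal{A}} \newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}} \newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\la}{\lambda} \newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma} \newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon} \newcommand{\ka}{\kappa}
\newcommand{\ii}{\mathrm{i}} \newcommand{\ee}{\mathrm{e}} \newcommand{\dd}{\mathrm{d}}
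\newcommand{\vbf}{\mathbf{v}} \newcommand{\n}{\mathbf{n}}
\newcommand{\dn}{\partial_{\n}}
\newcommand{\HS}{\mathrm{HS}} \newcommand{\CE}{\mathrm{CE}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\wt}{\widetilde} \newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im} \DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr} \DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Random acoustic boundary conditions and Wigner--Dyson statistics in arbitrary Lipschitz cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the microscopic eigenvalue statistics of the acoustic wave equation with a random wall. The cavity is an arbitrary bounded Lipschitz domain in $\RR^d$, $d\ge2$, and nothing is assumed about its ray dynamics. The wall has a non-local random impedance that does not depend on the frequency. This impedance is a norm limit of boundary conditions drawn from Dyson's circular ensembles, and its random part may be arbitrarily small. If the wall is lossless, then for almost every realization the spectrum of the resulting operator has GOE or GUE local statistics. If the wall loses energy through finitely many ports, the complex eigenvalues follow the edge process of truncated circular ensembles. This holds almost surely in the unitary class, where the process is determinantal, and on average in the orthogonal class. The proof bounds the deviation from random matrix theory by the Hilbert--Schmidt norm of the Wigner--Smith time-delay matrix, and estimates this norm by showing that most high-frequency modes of a Lipschitz cavity are visible on its boundary.
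\end{abstract}

{\small\noindent MSC2020-classes: 35P20, 47B44, 47B80, 60B20, 60H25, 81Q50}

\section{Introduction}\label{s:i}

This paper determines the local statistics of the eigenvalues of an acoustic resonator with a random wall. The resonator is a bounded Lipschitz domain $\D\subset\RR^d$, $d\ge2$, filled with a homogeneous medium. The velocity $\vbf$ and the pressure $p$ satisfy
\begin{equation}\label{e:sys}
\ii\partial_t\begin{pmatrix}\vbf\\ p\end{pmatrix}=\frac1\ii\begin{pmatrix}\nabla p\\ \nabla\cdot\vbf\end{pmatrix}\ \text{ in }\D,\qquad Zp=\n\cdot\vbf\ \text{ on }\paD,
\end{equation}
where the impedance $Z$ is a time-independent linear operator on boundary functions.

In physics, the high eigenvalues of complicated cavities are described by random matrices. Lossless cavities are expected to have the level spacings of the Gaussian orthogonal or unitary ensemble (GOE, GUE) \cite{BGS84,W89}. For cavities with a few loss channels, one uses finite-rank dissipative perturbations of such ensembles \cite{FS03,FS11}. In these descriptions the random matrix replaces the wave equation; it is not derived from it.

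A rigorous framework for random $Z$ was built by Karabash \cite{K24}, who requires that
\begin{itemize}
\item[(A1)] the acoustic operator is m-dissipative;
\item[(A2)] its resolvent is a random bounded operator;
\item[(A3)] after the static velocity fields are removed, the resolvent is almost surely (a.s.) compact.
\end{itemize}
The eigenvalues then form a point process. Karabash proposes to place a circular ensemble on the first $n$ boundary modes, asks about the limit $n\to\infty$ \cite[Example 2.8]{K24}, and points to the nonselfadjoint random matrices of physics. The law of the point process is not determined in \cite{K24} or in the sequel \cite{K26}.

We show that suitably weighted circular ensembles converge to a random impedance satisfying (A1)--(A3), and that the random matrix predictions hold for this impedance \emph{in every Lipschitz cavity} (Theorem \ref{t:main}). For a lossless wall, almost every realization gives one fixed selfadjoint operator whose level spacings have the GOE or GUE distribution. For a wall with $M$ absorbing ports, we obtain a universal point process of complex eigenvalues, which describes the frequencies and the decay rates jointly. The random part can be added, with an arbitrarily small amplitude, to any bounded lossless impedance. In particular, it turns the spectrum of a ball or a box into a Wigner--Dyson spectrum.

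The proof starts from the equation $\det(I-US(\la))=0$ for the eigenvalues. Here $U$ is the random reflection matrix of the wall and $S(\la)$ is the deterministic scattering matrix of the interior. For each fixed $\la$, the eigenphases of $US(\la)$ are those of a circular ensemble. The difficulty is that we need the zeros in $\la$, and that $S(\la)$ is unknown on the scale of the level spacing, which corresponds to times of order $\la^{d-1}$. We show that only the norm $\|Q\|_\HS$ of the time-delay matrix $Q=-\ii S^*S'$ matters (Lemma \ref{l:KR}). We then prove that, on average over $\la$, this norm is smaller than the density of eigenvalues by a power of $\la$ (Proposition \ref{p:Q}).

Section \ref{s:main} contains the construction and the results. The scattering matrix is studied in Section \ref{s:S}, and the time delays are estimated in Section \ref{s:Q}. Section \ref{s:KR} compares the eigenvalues with circular ensembles, and Section \ref{s:proof} completes the proofs. The limits of the results are discussed in Section \ref{s:dis}.

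The use of $S(\la)$ goes back to Bogomolny \cite{B92} and Doron \& Smilansky \cite{DS92}. So does the heuristic that levels and eigenphases have the same statistics when the eigenphases move with nearly equal velocities. This heuristic was justified for quantum graphs with nearly equal bond lengths in \cite{BW10}, and a similar mechanism underlies the mean-field reduction for band matrices \cite{BEYY17}. The infinite random matrix that we use is known from \cite{Br95,BO01,N02}, and truncated unitary matrices were solved in \cite{ZS00}. Bulk universality has recently been established for several discrete models, including random regular graphs \cite{HHW26} and finite-volume Anderson models at weak disorder \cite{And26}. For differential operators, smoothed spectral statistics of random perturbations of Anosov systems are studied in \cite{M26}, and the predictions for rough billiards in \cite{FSh97} are heuristic. Without randomness, Diophantine rectangles and three-dimensional boxes have Poissonian pair correlation \cite{EMM05,KMW26}. We know of no published theorem that identifies the microscopic statistics for a cavity of arbitrary shape, lossless or lossy.

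\medskip
\textbf{Notation.} We write $\CC_+=\{\im z>0\}$ and $\overline\CC_-=\{\im z\le0\}$. The trace operator is $\ga:H^1(\D)\to H^{1/2}(\paD)$, and $\dn$ is the outward normal derivative. Inner products $(\cdot|\cdot)$ and dual pairings $\langle\cdot,\cdot\rangle$ are linear in the first argument. A norm without a subscript is an $L^2$-norm or an operator norm. The relation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\D$ and on the data \eqref{e:data}, but not on the frequency or on $n$. By $\Conf$ we denote the space of locally finite point configurations in $\overline\CC_-$, with multiplicities and with the vague topology. For real $x$, the shifted configuration is written as $\eta-x$.

\section{Main results of the paper}\label{s:main}

\subsection{Random impedance operators built from circular ensembles}

For a compact operator $Z:H^{1/2}(\paD)\to H^{-1/2}(\paD)$, define $L_Z(\la):H^1(\D)\to H^1(\D)^*$ by
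\[
\langle L_Z(\la)p,q\rangle=(\nabla p|\nabla q)-\la^2(p|q)-\ii\la\langle Z\ga p,\ga q\rangle .
\]
This is a holomorphic family of Fredholm operators of index $0$, and
\begin{equation}\label{e:coer}
-\im\big(\overline\la\langle L_Z(\la)p,p\rangle\big)=\im\la\,\big(\|\nabla p\|^2+|\la|^2\|p\|^2\big)+|\la|^2\re\langle Z\ga p,\ga p\rangle .
\end{equation}
Let $Z$ be accretive, i.e., $\re\langle Zf,f\rangle\ge0$. Then $L_Z(\la)$ is invertible in $\CC_+$. Denote by $\Ac_Z$ the operator in $L^2(\D,\CC^d)\oplus L^2(\D)$ defined by \eqref{e:sys}. The substitution $\vbf=\nabla p/(\ii\la)$ identifies its nonzero eigenvalues, counted with algebraic multiplicity, with the nonzero characteristic values of $L_Z$ in the sense of \cite{GS71}.

Let $\{y_j\}_{j\in\NN}$ be a real orthonormal basis of eigenfunctions of the Laplace--Beltrami operator on $\paD$, with eigenvalues $\mu_1\le\mu_2\le\dots$. For $|s|\le1$, the norm of $H^s(\paD)$ is equivalent to $(\sum(1+\mu_j)^s|f_j|^2)^{1/2}$, where $f=\sum f_jy_j$ \cite{GMMM11}. Moreover, $1+\mu_j\asymp j^{2/(d-1)}$ \cite{K26}. We identify functions on $\paD$ with their coefficient sequences, and $\CC^n$ with the span of $y_1,\dots,y_n$.

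The model depends on the following data:
\begin{equation}\label{e:data}
\beta\in\{1,2\},\qquad M\in\{0,1,2,\dots\},\qquad \vep_0>0,\qquad \frac{d-2}2<\tau<\frac{d-1}2,\qquad B.
\end{equation}
Here $B$ is a bounded selfadjoint operator in $L^2(\paD)$, which is assumed to be real if $\beta=1$. The case $B=0$ is a rigid wall. We put
\[
Wy_j=w_jy_j,\qquad w_j=\vep_0(1+\mu_j)^{-\tau/2},
\]
and let $W_n$ be the product of $W$ with the orthogonal projection onto $\CC^n$.

The circular ensemble $\CE_2(m)$ is the Haar measure on the unitary group $\mathrm U(m)$. The ensemble $\CE_1(m)$ is the unique law on symmetric unitary matrices that is invariant under $U\mapsto AUA^T$, $A\in\mathrm U(m)$. Both are invariant under $U\mapsto\ee^{\ii\vartheta}U$. Split the indices into two groups, $a$ and $w$, and put
\begin{equation}\label{e:term}
U^\theta=U_{ww}+\ee^{\ii\theta}U_{wa}(I-\ee^{\ii\theta}U_{aa})^{-1}U_{aw}.
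\end{equation}
This matrix is unitary and inherits the symmetry and the invariance of $U$. So it is again a circular ensemble.

A random Hermitian matrix $X$ is called a \emph{Cauchy matrix} if $U=(I-\ii X)(I+\ii X)^{-1}$ is a circular ensemble. Since $U^\pi$ corresponds in this way to $X_{ww}$, principal submatrices of Cauchy matrices are Cauchy matrices. Hence there is an infinite random matrix $X=(X_{jk})_{j,k>-M}$, real if $\beta=1$, whose finite principal submatrices are all Cauchy matrices; cf.\ \cite{Br95,BO01,N02}. From now on, $a=\{1-M,\dots,0\}$ labels the \emph{absorbing ports} and $w=\NN$ labels the modes of the wall. Our random impedance is
\begin{equation}\label{e:Z}
Z=\ii B+W\Zc W,\qquad \Zc=\ii X_{ww}+X_{wa}(I+\ii X_{aa})^{-1}X_{aw}.
\end{equation}
The matrix $\Zc$ describes a lossless random network in which $M$ ports are closed by unit resistors. For $M=0$, the last term is absent.

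We also use the finite-rank versions $Z_n=\ii B+W_n\Zc W_n$. Let $\Zc_n$ be the $n\times n$ corner of $\Zc$, and let $U\sim\CE_\beta(M+n)$ correspond to $(X_{jk})_{-M<j,k\le n}$. The Schur complement formula, applied to $U=2(I+\ii X)^{-1}-I$, gives
\begin{equation}\label{e:K}
K:=(I-\Zc_n)(I+\Zc_n)^{-1}=U_{ww}.
\end{equation}
For $B=0$ and $M=0$, the impedance $Z_n$ is thus the boundary condition of \cite[Example 2.8]{K24} with $c=-1$, for a suitable choice of the homeomorphism $V$ used there.

\begin{prop}\label{p:def}
With probability 1, $W\Zc W$ is a Hilbert--Schmidt operator from $H^{1/2}(\paD)$ to $H^{-1/2}(\paD)$, and $Z_n\to Z$ in norm. The operator $\Ac_Z$ satisfies {\rm(A1)--(A3)} and is selfadjoint if $M=0$. The nonzero eigenvalues of $\Ac_{Z_n}$ converge a.s., locally and with multiplicities, to those of $\Ac_Z$.
\end{prop}

\begin{proof}
Let $D$ be diagonal with the entries $w_j(1+\mu_j)^{-1/4}$ for $j\ge1$ and $1$ for $j\le0$. Since $2\tau+1>d-1$, we have $\|D\|_\HS<\infty$.

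Consider a finite corner of $X$, and let $g,g'$ be independent standard Gaussian vectors, real if $\beta=1$. The law of $X$ is invariant under orthogonal or unitary conjugation. So, for fixed $u$ and $v$, the variable $|(Xu|v)|$ is dominated in law by $|u||v|$ times the norm of a $2\times2$ Cauchy matrix. This norm has a finite moment of order $1/2$, because the eigenvalues are tangents of uniformly distributed angles. The equivalence of Gaussian moments now yields
\[
\EE\|DXD\|_\HS^{1/2}\lesssim\EE|(XDg|Dg')|^{1/2}\lesssim\EE(|Dg|\,|Dg'|)^{1/2}\le\|D\|_\HS .
\]
By monotone convergence, the infinite matrix $DXD$ is a.s. Hilbert--Schmidt. This proves the first claim.

The operator $Z$ is compact. It is accretive because $\re(I+\ii X_{aa})^{-1}\ge0$, and it is skew-symmetric if $M=0$. The contraction that represents $Z$ in \cite[Theorem 2.1]{K24} is therefore random and differs from $-I$ by a compact operator. So (A1)--(A3) follow from \cite[Theorems 2.3, 2.6, 2.13]{K24}. The last claim is the operator Rouch\'e theorem \cite{GS71}.
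\end{proof}

\subsection{Mean density of eigenvalues and unfolding}

Local statistics are measured in units of the mean spacing. The mean density is given by a deterministic problem with an absorbing wall. For $\la>0$ and $k\in\NN$, let $p_k\in H^1(\D)$ solve
\[
\Delta p_k+\la^2p_k=0,\qquad \dn p_k-\ii\la(\ii B+W^2)\ga p_k=-2\ii\la w_ky_k ,
\]
and put
\[
\rho(\la)=\frac1{4\pi}\sum_{k=1}^\infty\big(\|p_k\|^2+\la^{-2}\|\nabla p_k\|^2\big),\qquad \Nc(\la)=\int_1^\la\rho(t)\,\dd t .
\]

\begin{prop}\label{p:rho}
The function $\rho$ is well defined, positive, and continuous. It is the locally uniform limit of the mean eigenvalue densities of the operators $\Ac_{Z_n}$ with $M=0$. As $\la\to\infty$,
\[
\Nc(\la)\sim(2\pi)^{-d}\,|\{\xi\in\RR^d:|\xi|<1\}|\,|\D|\,\la^d .
\]
If $M=0$, the number of eigenvalues of $\Ac_Z$ in $[1,\la]$ a.s. has the same asymptotics.
\end{prop}

This proposition is proved in Section \ref{s:S}. An eigenvalue $\la$ with $\re\la\ge1$ is \emph{unfolded} by
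\begin{equation}\label{e:unf}
\wh\la=\Nc(\re\la)-\ii\big[\Nc(\re\la+|\im\la|)-\Nc(\re\la)\big].
\end{equation}
For real $\la$, this is the usual $\wh\la=\Nc(\la)$. We denote by $\Xi\in\Conf$ the configuration of the unfolded eigenvalues of $\Ac_Z$.

\subsection{Local statistics of lossless and lossy cavities}

Let $K$ be the $n\times n$ block \eqref{e:K} of a circular ensemble. Let $\Pc^{(n)}_{\beta,M}$ consist of all $z$ such that $\ee^{-2\pi\ii z/n}$ is an eigenvalue of $K$. This point process in $\overline\CC_-$ is invariant in law under real shifts and has one point per unit length.

In two cases its limit $\Pc_{\beta,M}$ as $n\to\infty$ is classical. For $M=0$, it is the process $\mathrm{Sine}_\beta$ on $\RR$, i.e., the bulk limit of the GOE ($\beta=1$) or the GUE ($\beta=2$) \cite{Me04}. For $\beta=2$ and $M\ge1$, the eigenvalues of $K$ have a joint density proportional to $\prod_{j<k}|z_j-z_k|^2\prod_j(1-|z_j|^2)^{M-1}$ \cite{ZS00}. Rescaling the associated kernel, one finds that $\Pc_{2,M}$ is determinantal, with the following kernel with respect to area:
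\begin{equation}\label{e:kernel}
\mathcal K_M(z,z')=\frac{(4\pi)^M}{(M-1)!}\,|\im z\,\im z'|^{(M-1)/2}\int_0^1s^M\ee^{-2\pi\ii s(z-\overline{z'})}\,\dd s .
\end{equation}

\begin{thm}[universality in every cavity]\label{t:main}
Let $\D\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain, and let $Z$ be given by \eqref{e:Z} with arbitrary data \eqref{e:data}.
\begin{itemize}
\item[(i)] The processes $\Pc^{(n)}_{\beta,M}$ converge in law to a process $\Pc_{\beta,M}$. For every bounded continuous $\Phi:\Conf\to\RR$,
\[
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell\EE\,\Phi(\Xi-x)\,\dd x=\EE\,\Phi(\Pc_{\beta,M}).
\]
\item[(ii)] Let $M=0$ or $\beta=2$. Then, with probability 1, for all such $\Phi$,
\[
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell\Phi(\Xi-x)\,\dd x=\EE\,\Phi(\Pc_{\beta,M}).
\]
\end{itemize}
\end{thm}

\begin{cor}[level spacings]\label{c:gaps}
Let $M=0$, and let $1\le\la_1\le\la_2\le\dots$ be the eigenvalues of $\Ac_Z$ in $[1,\infty)$. The following statements hold with probability 1.
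\begin{itemize}
\item[(i)] Put $s_j=\Nc(\la_{j+1})-\Nc(\la_j)$. For every $m$, the empirical distribution of $(s_j,\dots,s_{j+m-1})$ converges to the law of $m$ consecutive gaps of $\mathrm{Sine}_\beta$. In particular, the spacings $s_j$ follow the Gaudin--Mehta distribution of the GOE or the GUE.
\item[(ii)] The empirical distribution of the ratios $(\la_{j+2}-\la_{j+1})/(\la_{j+1}-\la_j)$, which involve no unfolding, converges to the law of the ratio of two consecutive gaps of $\mathrm{Sine}_\beta$.
\end{itemize}
\end{cor}

The theorem and the corollary are proved in Section \ref{s:proof}.

\begin{rem}
For $M=0$, the norm of $Z-\ii B$ is proportional to $\vep_0^2$. Bounded operators $B$ are dense among compact symmetric operators from $H^{1/2}(\paD)$ to $H^{-1/2}(\paD)$. So, in every Lipschitz cavity, the \emph{deterministic} impedances whose spacing ratios follow the GUE law are norm dense among compact lossless impedances. The same holds for the GOE law among reciprocal ones. One may also take $B$ random and independent of $X$, and apply the theorem conditionally on $B$.
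\end{rem}

\begin{rem}
In the process $\Pc_{2,M}$, the unfolded decay rate $y=|\im z|$ has the probability density $\mathcal K_M(-\ii y,-\ii y)$. It behaves like a multiple of $y^{M-1}$ near $0$, which governs the modes with the highest Q-factors, and like $M/(4\pi y^2)$ at infinity.
\end{rem}

\section{The scattering matrix and the proof of Proposition \ref{p:rho}}\label{s:S}

\subsection{Inner functions and time delays}

We call a square-matrix function $S$ \emph{inner} if it is meromorphic in $\CC$, holomorphic and contractive in $\CC_+$, and unitary on $\RR$. Its \emph{time-delay matrix} $Q=-\ii S^*S'$ is nonnegative on $\RR$. Hence its eigenphases, which can be chosen real-analytic, are nondecreasing, and
\begin{equation}\label{e:avg}
\frac1{2\pi}\int_0^{2\pi}\sum_{\la_0<\la\le\la_1}\dim\ker\big(I-\ee^{\ii\theta}S(\la)\big)\,\dd\theta=\frac1{2\pi}\int_{\la_0}^{\la_1}\Tr Q(\la)\,\dd\la .
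\end{equation}
The canonical factorization of the scalar inner function $\det S$ gives
\begin{equation}\label{e:lor}
\Tr Q(\la)=c+\sum_zl_z(\la),\qquad l_z(\la)=\frac{2\im z}{|\la-z|^2},\qquad c\ge0,
\end{equation}
where $z$ runs over the zeros of $\det S$ in $\CC_+$, with multiplicities.

For $n\le\infty$, with $W_\infty=W$, we put
\[
L_n=L_{\ii B+W_n^2},\qquad P_n(\la)=-2\ii\la L_n(\la)^{-1}\ga^*W_n,\qquad S_n(\la)=W_n\ga P_n(\la)-I .
\]
The operator $L_\infty(\la)$ is invertible for $\la>0$. Indeed, if $L_\infty(\la)p=0$, then $\ga p=0$ by \eqref{e:coer}, and so $\dn p=0$. The extension of $p$ by zero is then a compactly supported solution of the Helmholtz equation in $\RR^d$, so that $p=0$.

We have $L_n\to L_\infty$ in norm, and $\ga^*W_n\to\ga^*W$ in the Hilbert--Schmidt norm of operators from $L^2(\paD)$ to $H^1(\D)^*$. Whenever we work on a compact interval in $(0,\infty)$, we take $n$ so large that $L_n$ is invertible there. On such an interval,
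\begin{equation}\label{e:Pn}
P_n\to P_\infty\quad\text{uniformly, as Hilbert--Schmidt operators into }H^1(\D).
\end{equation}

\begin{lem}\label{l:S}
For finite $n$, the $n\times n$ matrix function $S_n$ is inner. It is a strict contraction in $\CC_+$ and is symmetric if $\beta=1$. On an interval $I$ as above, its time-delay matrix satisfies
\begin{equation}\label{e:Q}
(Q_ng|g)=\tfrac12\big(\|p\|^2+\la^{-2}\|\nabla p\|^2\big),\qquad p=P_n(\la)g .
\end{equation}
If $P_n$ is viewed as a map into $L^2(\D)$, then
\begin{equation}\label{e:Kato}
\int_I|P_n(\la)^*f|^2\,\dd\la\le4\pi\|f\|^2,\qquad f\in L^2(\D).
\end{equation}
\end{lem}

\begin{proof}
The function $S_n$ is meromorphic by the analytic Fredholm theorem. It is symmetric for real $B$ because then $L_n(\la)$ is complex symmetric. Put $p=P_n(\la)g$, $\vbf=\nabla p/(\ii\la)$, and $h=S_n(\la)g$. Then $\Delta p+\la^2p=0$ and
\begin{equation}\label{e:bc}
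W_n\ga p=h+g,\qquad \n\cdot\vbf=\ii B\ga p+W_n(h-g).
\end{equation}
For a second solution of this kind with a parameter $\wt\la$, Green's formula gives
\[
(h|\wt h)-(g|\wt g)=\tfrac\ii2\big(\la-\overline{\wt\la}\big)\big[(\vbf|\wt\vbf)+(p|\wt p)\big].
\]
Taking $\wt\la=\la$ proves the unitarity on $\RR$ and the strict contractivity in $\CC_+$, since $p=0$ only if $g=0$. Possible real poles of $S_n$ are removable, as $S_n$ is bounded in $\CC_+$. Letting $\wt\la\to\la\in I$ along the real axis gives \eqref{e:Q}.

Put $F(\la)=\la(L_n(\la)^{-1}f|f)$. By \eqref{e:coer}, $\im F\ge0$ and $|F|\le\|f\|^2/\im\la$ in $\CC_+$. So $F$ is the Stieltjes transform of a measure of mass at most $\|f\|^2$, and $\int_I\im F\le\pi\|f\|^2$. For $\la\in I$ and $u=(L_n(\la)^*)^{-1}f$, we have
\[
|P_n(\la)^*f|^2=4\la^2\|W_n\ga u\|^2=4\la\im(f|u)=4\im F(\la).\qedhere
\]
\end{proof}

\begin{lem}\label{l:det}
Let $\Zc_n$ be any accretive $n\times n$ matrix. Put $K=(I-\Zc_n)(I+\Zc_n)^{-1}$ and $Z_n=\ii B+W_n\Zc_nW_n$. A point $\la\in I$ is an eigenvalue of $\Ac_{Z_n}$ of geometric multiplicity $\dim\ker(I-KS_n(\la))$. The non-real eigenvalues of $\Ac_{Z_n}$ are the conjugates of the zeros of $\det(S_n-K^*)$ in $\CC_+$, with algebraic multiplicities.
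\end{lem}

\begin{proof}
We have $L_{Z_n}=L_n-\ii\la\ga^*W_n(\Zc_n-I)W_n\ga$. Where $L_n$ is invertible, this finite-rank perturbation has the same characteristic values, kernel dimensions, and multiplicities as
\[
I+\tfrac12(\Zc_n-I)(S_n+I)=\tfrac12(I+\Zc_n)(I-KS_n).
\]
The adjoint family $L_{Z_n}(\overline\la)^*$ is obtained by replacing $\Zc_n$ with $-\Zc_n^*$. The corresponding matrix is $\frac12(I+\Zc_n^*)(K^*-S_n)$, and $L_n$ is invertible in all of $\CC_+$.
\end{proof}

\subsection{Proof of Proposition \ref{p:rho}}

Put $\rho_n=\frac1{2\pi}\Tr Q_n$. By \eqref{e:Pn} and \eqref{e:Q}, $\rho_n\to\rho$ locally uniformly, and $\rho$ is continuous and positive. Let $M=0$, so that $K=U$. By Lemma \ref{l:det}, the invariance under $U\mapsto\ee^{\ii\theta}U$, and \eqref{e:avg} for $US_n$, the mean eigenvalue density of $\Ac_{Z_n}$ is $\rho_n$.

Let $Y:H^{1/2}(\paD)\to H^{-1/2}(\paD)$ be compact and symmetric. Denote by $r_Y(u)$ the number of its singular values greater than $u$, and by $N_Y(\la)$ the negative index of the form
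\[
\la^{-1}\|\nabla p\|^2+\langle Y\ga p,\ga p\rangle-\la\|p\|^2,\qquad p\in H^1(\D).
\]
This form decreases strictly in $\la>0$. So $N_Y$ jumps exactly at the positive eigenvalues of $\Ac_{\ii Y}$, by their multiplicities.

For small $\vep>0$ and a suitable $c>0$, we have $\la|\langle Y\ga p,\ga p\rangle|\le\vep\|p\|_{H^1}^2$ on a subspace of codimension at most $r=r_Y(c\vep/\la)$. Hence, for $\la\ge1$,
\begin{equation}\label{e:NY}
N_0((1-2\vep)\la)-r\le N_Y(\la)\le N_0((1+2\vep)\la)+r .
\end{equation}
The function $N_0$ counts Neumann eigenfrequencies and obeys Weyl's law \cite{NS05}.

We have $r_B(u)\lesssim1+u^{1-d}$. Since $WXW$ is Hilbert--Schmidt, $r_{WXW}(u)=o(u^{-2})$ as $u\to0$. Thus $r=o(\la^d)$ for $Y=B+WXW$, which proves the last claim of the proposition.

Next, apply Lemma \ref{l:det} with $\Zc_n=\ii tI$, and use \eqref{e:avg} with $\ee^{\ii\theta}=(1-\ii t)/(1+\ii t)$:
\[
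\int_1^\la\rho_n=\int_\RR\big[N_{B+tW_n^2}(\la)-N_{B+tW_n^2}(1)\big]\frac{\dd t}{\pi(1+t^2)} .
\]
Uniformly in $n$, we have $r_{tW_n^2}(u)\lesssim(|t|/u)^q$ with $q=(d-1)/(2\tau+1)<1$. So the terms $r$ in \eqref{e:NY} contribute $O_\vep(\la^{d-1})$ to the integral. Letting $n\to\infty$, then $\la\to\infty$, and then $\vep\to0$, we obtain the asymptotics of $\Nc$. \qed

\section{Boundary observability and estimates of time delays}\label{s:Q}

In this section, $\La$ is large and $\la\in[\La/2,4\La]$.

\subsection{Observability outside a subspace of small dimension}

\begin{lem}\label{l:obs}
There is $\de_0>0$ with the following property. For $\sigma>0$ and $\la_*\in[\La/2,4\La]$, there exists an orthogonal projection $\Pi$ in $L^2(\D)$ such that $\rank\Pi\lesssim\La^{d-1-2\sigma}$ and
\[
\|p\|\lesssim\|\Pi p\|+\La^\sigma\big(\|\ga p\|+\La^{-1}\|\dn p\|\big)
\]
whenever $p\in H^1(\D)$, $\Delta p+\la^2p=0$, $\dn p\in L^2(\paD)$, and $|\la-\la_*|\le\de_0$.
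\end{lem}

\begin{proof}
Extend $p$ by zero to $\RR^d$. Uniformly in $r$, its Fourier transform satisfies $\int_{|\xi|=r}|\wh p|^2\lesssim\|p\|^2$, cf.\ \cite{AH76}. To see this, cover the sphere by graphs of bounded slope over the coordinate hyperplanes, and use the Cauchy--Schwarz inequality in the remaining variable together with Plancherel's theorem. So we can fix $\de\in(0,1)$ such that the part of $p$ with frequencies in the shell $\big||\xi|-\la_*\big|\le\de$ has norm at most $\|p\|/4$.

Let $m(\xi)=(|\xi|^2-\la_*^2)^{-1}$ outside this shell and $m(\xi)=0$ inside it. By Green's formula,
\[
(-\Delta-\la_*^2)p=(\la^2-\la_*^2)p+\Theta\ \text{ in }\RR^d,\qquad \Theta(\varphi)=\int_\paD(\varphi\,\dn p-p\,\dn\varphi).
\]
Take $\de_0=\de/20$. Since $|m|\le1/(\de\la_*)$, we obtain
\begin{equation}\label{e:rep}
\|p-m(-\ii\nabla)\Theta\|\le\|p\|/2 .
\end{equation}

Consider $m(-\ii\nabla)\Theta$ as a linear function of the data $b=(\ga p,\La^{-1}\dn p)\in L^2(\paD)^2$. Split it into the parts $G_1b$ and $G_2b$ with $|\xi|\le2\la_*$ and $|\xi|>2\la_*$, respectively. In the Fourier representation, the kernel of $G_1$ is bounded by $C\La|m(\xi)|$. Therefore
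\[
\|G_1\|_\HS^2\lesssim\La^2\int_{|\xi|\le2\la_*}m(\xi)^2\,\dd\xi\lesssim\La^{d-1}.
\]
If $\wh\varphi=m1_{|\xi|>2\la_*}\wh f$, then $\|\varphi\|_{H^2}+\La\|\varphi\|_{H^1}\lesssim\|f\|$. By the trace theorem and duality, $\|G_2\|\lesssim1$.

Let $\Pi$ project onto the left singular vectors of $1_\D G_1$ with singular values greater than $\La^\sigma$. Its rank is $O(\La^{d-1-2\sigma})$. By \eqref{e:rep}, $\|(I-\Pi)p\|\le C\La^\sigma\|b\|+\|p\|/2$, and the lemma follows.
\end{proof}

\subsection{Most time delays are short}

We use the Rellich--Ne\v cas inequality with explicit dependence on the frequency \cite[Section 3]{S14}. It states that if $p\in H^1(\D)$, $\Delta p+\la^2p=0$, $\la\ge1$, and $\dn p\in L^2(\paD)$, then
\begin{equation}\label{e:Nec}
\|\ga p\|_{H^1(\paD)}\lesssim\|\dn p\|+\la\|\ga p\|+\|\nabla p\|+\la\|p\| .
\end{equation}

Since $2\tau<d-1$, we can fix $\sigma>0$ with $2\sigma+2\tau(1+2\sigma)<d-1-2\sigma$. We put
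\[
\ka=2\sigma,\qquad T=\La^{d-1-\ka},\qquad R=\La^{\ka/8}.
\]
Choose $n_0(\La)$ so that, for all $n\ge n_0(\La)$, the operator $L_n$ is invertible on $[\La/2,4\La]$ and
\begin{equation}\label{e:n0}
\mu_{n+1}>\La^{2+4\sigma},\qquad\int_{\La/2}^{4\La}|\rho_n-\rho|\le1/R .
\end{equation}

\begin{prop}\label{p:Q}
For $n\ge n_0(\La)$,
\[
\int_{\La/2}^{4\La}\Tr(Q_n-T)_+\,\dd\la\lesssim\La^{d-\ka},\qquad\int_{\La/2}^{4\La}\|Q_n\|_\HS\,\dd\la\lesssim\La^{d-\ka/2}.
\]
\end{prop}

\begin{proof}
Let $|g|=1$ and $p=P_n(\la)g$. By \eqref{e:bc} and the unitarity of $S_n$,
\[
\|W_n\ga p\|\le2,\qquad\La^{-1}\|\dn p\|\lesssim1+\|\ga p\| .
\]
Green's formula then gives $\La^{-1}\|\nabla p\|\lesssim1+\|\ga p\|+\|p\|$. By \eqref{e:Nec}, $\La^{-1}\|\ga p\|_{H^1(\paD)}$ has the same bound.

Split $\ga p$ into the modes with $\mu_j\le\La^{2+4\sigma}$ and the remaining ones. We obtain
\[
\|\ga p\|\lesssim\La^{\tau(1+2\sigma)}+\La^{-2\sigma}(1+\|\ga p\|+\|p\|).
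\]
For large $\La$, the term $\|\ga p\|$ on the right can be absorbed. Inserting the result into Lemma \ref{l:obs}, we get
\[
\|p\|\lesssim\|\Pi p\|+\La^{\sigma+\tau(1+2\sigma)}+\La^{-\sigma}\|p\| ,
\]
where the last term can be absorbed as well. By \eqref{e:Q} and the choice of $\sigma$,
\[
Q_n(\la)\le T+C\,P_n(\la)^*\Pi P_n(\la),\qquad|\la-\la_*|\le\de_0 .
\]
Hence $\Tr(Q_n-T)_+\le C\Tr P_n^*\Pi P_n$. Apply \eqref{e:Kato} to an orthonormal basis of the range of $\Pi$. It shows that the integral of this trace over $|\la-\la_*|\le\de_0$ is $O(\La^{d-1-\ka})$. Summing over $O(\La)$ such intervals gives the first estimate.

For the second estimate, note that $\|Q_n\|_\HS\le(T\Tr Q_n)^{1/2}+\Tr(Q_n-T)_+$. By Proposition \ref{p:rho} and \eqref{e:n0}, $\int_{\La/2}^{4\La}\Tr Q_n\lesssim\La^d$. It remains to use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Regular windows}

Divide $[\Nc(\La),\Nc(2\La)]$ into consecutive intervals of length $R$, discarding a shorter remainder. We call these intervals \emph{windows}. Their number is of order $\La^d/R$. For a window $J=[x_0+R,x_0+2R]$, we put
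\[
I_J=[\la_0,\la_1]=\Nc^{-1}([x_0,x_0+3R]).
\]
The intervals $I_J$ lie in $[3\La/4,3\La]$ and have bounded overlap.

\begin{lem}\label{l:reg}
Let $n\ge n_0(\La)$. For all windows except a fraction $O(R^{-2})$, there is $\rho_J>0$ such that
\begin{equation}\label{e:reg}
\int_{I_J}\|Q_n\|_\HS\,\dd\la\le\frac1R,\qquad\sup_{\la\in I_J}\Big|\int_{\la_0}^\la\rho_n-\rho_J(\la-\la_0)\Big|\lesssim\frac1R .
\end{equation}
By \eqref{e:n0}, the second estimate also holds with $\rho$ in place of $\rho_n$. We call such windows \emph{regular}.
\end{lem}

\begin{proof}
Call a zero $z\in\CC_+$ of $\det S_n$ \emph{narrow} if $\im z\le1/(2T)$ and $\La/2+1\le\re z\le4\La-1$. We first count the narrow zeros.

If $S_n(z)u=0$ and $|u|=1$, we can factor out on the right the Blaschke--Potapov factor $I-uu^*+\frac{\la-z}{\la-\overline z}uu^*$. The quotient is again inner, and the time-delay matrix of the factor is $l_z(\la)uu^*$. Repeating this step, we get
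\[
Q_n(\la)\ge\sum_{z\text{ narrow}}l_z(\la)\,u_z(\la)u_z(\la)^*
\]
with unit vectors $u_z(\la)$. The sum has the same nonzero eigenvalues as the Gram matrix of the vectors $l_z^{1/2}u_z$, whose diagonal entries are $l_z$. By convexity, $\Tr(Q_n-T)_+\ge\sum_z(l_z-T)_+$. For each narrow zero, the integral of $(l_z-T)_+$ over $|\la-\re z|\le\im z$ is at least $1$. By Proposition \ref{p:Q}, there are $O(\La^{d-\ka})$ narrow zeros.

Using \eqref{e:lor}, write $\rho_n=\rho^{(1)}+\rho^{(2)}$, where $\rho^{(1)}$ is the contribution of the narrow zeros. Then $\int_\RR\rho^{(1)}\lesssim\La^{d-\ka}$. All other zeros are at distance at least $1/(2T)$ from $[3\La/4,3\La]$, and $|l_z'|\le2l_z/|\la-z|$. So $|(\rho^{(2)})'|\le4T\rho^{(2)}$ on this interval.

Discard a window if one of the inequalities
\[
\int_{I_J}\|Q_n\|_\HS\le R^{-1},\qquad\int_{I_J}\rho^{(1)}\le R^{-1},\qquad|I_J|\le R^{-2}T^{-1}
\]
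fails. This removes $O(R\La^{d-\ka/2}+R^2\La^{d-\ka})=O(\La^dR^{-3})$ windows. For each remaining window, $\rho^{(2)}=\rho^{(2)}(\la_0)(1+O(R^{-2}))$ on $I_J$, and $\int_{I_J}\rho^{(2)}=3R+O(1/R)$. Thus \eqref{e:reg} holds with $\rho_J=\rho^{(2)}(\la_0)$.
\end{proof}

\section{Spectral flow and comparison with circular ensembles}\label{s:KR}

In this section, $S$ is any inner $n\times n$ function that is strictly contractive in $\CC_+$ and symmetric if $\beta=1$. As before, $U\sim\CE_\beta(M+n)$ and $K=U_{ww}$.

We shall use the following fact. Let $V$ be a fixed unitary matrix, symmetric if $\beta=1$. If $\beta=2$, then $UV\sim\CE_2$. If $\beta=1$, write $V=A^TA$ with a unitary $A$; then $A(UV)A^{-1}=AUA^T\sim\CE_1$. The eigenvalues of a circular ensemble are a.s. simple, and a randomly chosen eigenvector is uniformly distributed on the real ($\beta=1$) or complex ($\beta=2$) unit sphere.

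\subsection{Complex eigenvalues and closed cavities}

We encode complex eigenvalues by a measure on $\RR$. For $z\in\overline\CC_-$, let $\omega_z$ be the harmonic measure $\pi^{-1}|\im z|\,|x-z|^{-2}\dd x$; for real $z$, it is the unit mass at $z$. Let $\Mf$ be the set of locally finite measures on $\RR$ of the form
\begin{equation}\label{e:M}
\nu=c\,\dd x+\sum_{z\in\eta}\omega_z,\qquad c\ge0,\quad\eta\in\Conf .
\end{equation}
The configuration $\eta$ depends continuously on $\nu$; see Lemma \ref{l:bal} in the appendix.

Closing the ports by a lossless reflection $\ee^{\ii\theta}$ produces the counting measures
\[
\nu_{S,\theta}=\sum_{\la\in\RR}\dim\ker\big(I-U(\ee^{\ii\theta}I_M\oplus S(\la))\big)\,\de_\la,\qquad\nu_S=\frac1{2\pi}\int_0^{2\pi}\nu_{S,\theta}\,\dd\theta .
\]
For $M=0$, let $\eta_S$ be the configuration with the counting measure $\nu_S$. For $M\ge1$, let $\eta_S$ consist of the conjugates of the zeros of $\det(S-K^*)$ in $\CC_+$.

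\begin{lem}\label{l:closed}
With probability 1, $\nu_S$ has the form \eqref{e:M} with $\eta=\eta_S$. If $M\ge1$, then a.s. $I-KS(\la)$ is invertible for all real $\la$.
\end{lem}

\begin{proof}
Only the case $M\ge1$ needs a proof. A unimodular eigenvalue of $KS(0)$ would give an eigenvector of $U(I_M\oplus S(0))$ with zero $a$-component. This has probability $0$ by the fact recalled above, where $A$ can be taken block diagonal.

The real-analytic function $\det(I-KS(\la)\otimes\overline{KS(\la)})$ vanishes exactly when the contraction $KS(\la)$ has a unimodular eigenvalue. So, a.s., there are only countably many pairs of a real $\la$ and such an eigenvalue. By the invariance under $U\mapsto\ee^{\ii\vartheta}U$, a.s. none of these eigenvalues equals $1$.

Consider the $M\times M$ matrix $\Sigma=U_{aa}+U_{aw}S(I-KS)^{-1}U_{wa}$. If $g=Uh$ and $h_w=Sg_w$, then $g_a=\Sigma h_a$ and $|g_a|^2-|h_a|^2=|h_w|^2-|g_w|^2$. Hence $\Sigma$ is inner. Moreover, $\nu_{S,\theta}$ counts the dimensions of the kernels of $I-\ee^{\ii\theta}\Sigma(\la)$. Computing the determinant of $U(I_M\oplus S)-(0\oplus I_n)$ in two ways gives
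\[
\det(KS-I)\det\Sigma=\det U\,\det(S-K^*).
\]
So $\det\Sigma$ and $\det(S-K^*)$ have the same zeros in $\CC_+$. It remains to apply \eqref{e:avg} and \eqref{e:lor} to $\Sigma$.
\end{proof}

By Lemmas \ref{l:det} and \ref{l:closed}, for $n\ge n_0(\La)$ the configuration $\eta_{S_n}$ a.s. coincides with the spectrum of $\Ac_{Z_n}$ in the strip $\La/2\le\re\la\le4\La$.

\subsection{The comparison estimate}

Fix $\la_0\in\RR$ and put
\[
x(\la)=\frac1{2\pi}\int_{\la_0}^\la\Tr Q,\qquad S^0(x)=\ee^{2\pi\ii x/n}S(\la_0).
\]
The configuration $\eta_{S^0}$ consists of the solutions of $\det(I-KS^0(z))=0$, and the spectrum of $KS(\la_0)$ has the same law as that of $K$. Hence $\eta_{S^0}$ has the law of $\Pc^{(n)}_{\beta,M}$.

By \eqref{e:term}, the measure $\nu_{S^0,\theta}$ counts the rescaled eigenphases of the circular ensemble $U^\theta S(\la_0)$. The number variance of circular ensembles is at most logarithmic \cite{Me04}. Averaging over $\theta$, we get for every interval $I$
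\begin{equation}\label{e:var}
\EE\,\nu_{S^0}(I)=|I|,\qquad\operatorname{Var}\nu_{S^0}(I)\lesssim1+|I| .
\end{equation}

\begin{lem}\label{l:KR}
For every $\la>\la_0$,
\[
\EE\,\big|\nu_S((\la_0,\la])-\nu_{S^0}((0,x(\la)])\big|\le\int_{\la_0}^\la\|Q(s)\|_\HS\,\dd s .
\]
\end{lem}

\begin{proof}
It suffices to prove the estimate for $\nu_{S,\theta}$ and $\nu_{S^0,\theta}$ with a fixed $\theta$. For a real-analytic path of unitary matrices with analytic eigenphases $\phi_j$, define the spectral flow by
\[
\mathrm{sf}=\sum_j\big(\lfloor\phi_j(\text{end})/2\pi\rfloor-\lfloor\phi_j(\text{start})/2\pi\rfloor\big).
\]
It is additive under concatenation, and it depends only on the two endpoints and on the increment of $\arg\det$. Consider the three paths, each with $\la_0\le s\le\la$,
\begin{gather*}
Y_1(s)=U\big(\ee^{\ii\theta}I_M\oplus S(s)\big),\qquad Y_2(s)=U\big(\ee^{\ii\theta}I_M\oplus S^0(x(s))\big),\\
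Y_3(s)=U\big(\ee^{\ii\theta}I_M\oplus\ee^{2\pi\ii(x(\la)-x(s))/n}S(s)\big).
\end{gather*}
The eigenphases of $Y_1$ and $Y_2$ are nondecreasing, and a.s. none of them starts in $2\pi\mathbb Z$. So the spectral flows of $Y_1$ and $Y_2$ are the two counts in question.

The path $Y_3$ joins the end of $Y_2$ to the end of $Y_1$ and has a constant determinant. The increments of $\arg\det$ along $Y_1$ and $Y_2$ both equal $2\pi x(\la)$. Hence the difference of the two counts is $\mathrm{sf}(Y_3)$.

Replacing $U$ by $\ee^{\ii\vartheta}U$ preserves its law and adds $\vartheta$ to every eigenphase. Also,
\[
\int_0^{2\pi}\Big|\Big\lfloor\frac{\phi+\vartheta}{2\pi}\Big\rfloor-\Big\lfloor\frac{\phi'+\vartheta}{2\pi}\Big\rfloor\Big|\,\dd\vartheta=|\phi-\phi'| .
\]
Therefore
\[
\EE|\mathrm{sf}(Y_3)|\le\frac1{2\pi}\int_{\la_0}^\la\EE\sum_j|\phi_j'(s)|\,\dd s .
\]

We have $Y_3'=\ii Y_3H$ with the deterministic traceless matrix $H=0\oplus(Q-n^{-1}(\Tr Q)I)$, and $\|H\|_\HS\le\|Q\|_\HS$. So $\phi_j'=(Hu_j|u_j)$, where $u_j$ are the normalized eigenvectors of $Y_3(s)$. For fixed $s$, after a deterministic unitary change of basis, a randomly chosen $u_j$ is uniform on the real or complex sphere in dimension $m=M+n$. For such a vector $u$ and any traceless Hermitian $H$,
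\[
\EE|(Hu|u)|^2\le2\|H\|_\HS^2/m^2 .
\]
Thus $\EE\sum_j|\phi_j'|\le\sqrt2\,\|Q\|_\HS$, which proves the lemma.
\end{proof}

\section{The proofs of Theorem \ref{t:main} and Corollary \ref{c:gaps}}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $f\ge0$ be a Lipschitz function with compact support in $\overline\CC_-$, and put $\Phi(\eta)=\exp(-\sum_{z\in\eta}f(z))$. A countable family of such functionals determines convergence in law on $\Conf$ \cite[Chapter 4]{Ka17}. So it is enough to treat one $\Phi$, and we let constants depend on $f$. We abbreviate $\Pc^{(n)}=\Pc^{(n)}_{\beta,M}$.

For a window $J$, put
\[
A_J=\frac1R\int_J\Phi(\Xi-x)\,\dd x .
\]
Define $A_J^{(n)}$ in the same way from the eigenvalues of $\Ac_{Z_n}$, unfolded by the same map \eqref{e:unf}. By Proposition \ref{p:def}, there is $n_1(\La)\ge n_0(\La)$ such that
\begin{equation}\label{e:s0}
\EE|A_J-A_J^{(n)}|\le1/R\qquad\text{for all windows $J$ and all }n\ge n_1(\La).
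\end{equation}
In Steps 1 and 2, we fix such an $n$ and a regular window $J$.

\emph{Step 1: affine rescaling.} Let $\nu\in\Mf$ and $\eta$ be the images of $\nu_{S_n}$ and $\eta_{S_n}$ under the map $z\mapsto\rho_J(z-\la_0)$. Let $\nu^0$ and $\eta^0$ correspond to $S^0(x)=\ee^{2\pi\ii x/n}S_n(\la_0)$. Put $F(x)=\nu((0,x])$ and $F^0(x)=\nu^0((0,x])$. By \eqref{e:var}, $\EE|F^0(x)-F^0(x')|=|x-x'|$. Together with Lemma \ref{l:KR} and \eqref{e:reg}, this gives
\begin{equation}\label{e:FF}
\EE|F(x)-F^0(x)|\lesssim1/R,\qquad0\le x\le3R-1 .
\end{equation}
Put
\[
A_J'=\frac1R\int_R^{2R}\Phi(\eta-x)\,\dd x,\qquad A_J^0=\frac1R\int_R^{2R}\Phi(\eta^0-x)\,\dd x .
\]

Let $x\in[R,2R]$, and let $\la$ be an eigenvalue of $\Ac_{Z_n}$ such that $\wh\la-x_0$ or $\rho_J(\la-\la_0)$ lies in $x+\operatorname{supp}f$. Then $\re\la$ and $\re\la+|\im\la|$ both belong to $I_J$. By Lemma \ref{l:reg}, the two images of $\la$ differ by $O(1/R)$. By \eqref{e:count} in the appendix, the number of such eigenvalues is at most $2\nu([x-C,x+C])$, whose expectation is bounded. Hence
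\begin{equation}\label{e:s1}
\EE|A_J^{(n)}-A_J'|\lesssim1/R .
\end{equation}

\emph{Step 2: comparison of configurations.} Given $\vep\in(0,1)$, take $k_0$ and $\de$ from Lemma \ref{l:bal}, and let $R>k_0+1$. For $x\in[R,2R]$, we have $|\Phi(\eta-x)-\Phi(\eta^0-x)|\le\vep$ unless
\[
\nu^0([x-k,x+k])>k^3/\vep\ \text{ for some }k\le k_0,\qquad\text{or}\qquad\int_{x-k_0}^{x+k_0}|F-F^0|>\de .
\]
By Markov's inequality in the variable $x$, the first possibility occurs on a set of measure at most $\sum_k2\vep k^{-2}F^0(3R)\le4\vep F^0(3R)$. The second occurs on a set of measure at most $2k_0\de^{-1}\int_0^{3R-1}|F-F^0|$. As $0\le\Phi\le1$,
\[
|A_J'-A_J^0|\le13\vep+\frac4R|F^0(3R)-3R|+\frac{2k_0}{\de R}\int_0^{3R-1}|F-F^0| .
\]
Combining this with \eqref{e:var} and \eqref{e:s0}--\eqref{e:s1}, we obtain
\begin{equation}\label{e:win}
\EE\big(|A_J-A_J^0|-13\vep\big)_+\le C_\vep R^{-1/2}.
\end{equation}

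\emph{Step 3: proof of (i).} Denote the arithmetic mean over all windows by $\operatorname{av}_J$. We have $\EE A_J^0=\EE\Phi(\Pc^{(n)})$, and only a fraction $O(R^{-2})$ of the windows is irregular. So
\begin{equation}\label{e:mean}
\operatorname{av}_J\big|\EE A_J-\EE\Phi(\Pc^{(n)})\big|\le13\vep+C_\vep R^{-1/2},\qquad n\ge n_1(\La).
\end{equation}
The numbers $\EE A_J$ do not depend on $n$. Since $\vep$ and $\La$ are arbitrary, $\EE\Phi(\Pc^{(n)})$ is a Cauchy sequence. The processes $\Pc^{(n)}$ are tight, as they have one point per unit length. Hence they converge in law to a process $\Pc_{\beta,M}$.

Let $n\to\infty$ in \eqref{e:mean}, and take $\La=2^k$, $k\in\NN$. By Proposition \ref{p:rho}, the lengths of the ranges $[\Nc(2^k),\Nc(2^{k+1})]$ grow geometrically, while $R$ is negligible in comparison with them. Summing over the windows contained in $[0,\ell]$ proves (i).

\emph{Step 4: proof of (ii).} The law of $A_J^0$ does not depend on $J$. As $n\to\infty$, it converges to the law of $R^{-1}\int_0^R\Phi(\Pc_{\beta,M}-x)\,\dd x$. By Lemma \ref{l:mix}, the variance of the latter is $O(R^{-1}\log R)$. Taking $n$ large in \eqref{e:win}, we get
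\[
\EE\,\operatorname{av}_J\big(|A_J-\EE\Phi(\Pc_{\beta,M})|-13\vep\big)_+\le C_\vep R^{-1/3}.
\]
For $\La=2^k$, the right-hand side is summable in $k$. Let $\vep$ run through a sequence tending to $0$. It follows that, a.s., $\operatorname{av}_J|A_J-\EE\Phi(\Pc_{\beta,M})|\to0$ as $k\to\infty$. The summation over windows used in Step 3 now proves (ii). \qed

\subsection{Proof of Corollary \ref{c:gaps}}

Fix a realization for which Theorem \ref{t:main}(ii) and Proposition \ref{p:rho} hold. Let $\chi\ge0$ be a continuous function supported in $[0,1]$ with $\int\chi=1$, and let $x$ be uniformly distributed in $[0,\ell]$. As $\ell\to\infty$, the variables $\sum_j\chi(\wh\la_j-x)$ converge in law to the corresponding sum over $\mathrm{Sine}_\beta$, which has mean $1$. By Proposition \ref{p:rho}, their means also tend to $1$. Hence they are uniformly integrable.

Let $G$ be a bounded continuous function of $m$ gaps. The sum
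\[
\sum_j\chi(\wh\la_j-x)\,G(s_j,\dots,s_{j+m-1})
\]
is a functional of $\Xi-x$ that is continuous at almost every configuration of $\mathrm{Sine}_\beta$. It is dominated by a multiple of the variables above, so its mean over $x$ converges. This proves (i).

For each $\La=2^k$, define the regular windows with $n=n_0(\La)$. The complement of their union has density zero. By the uniform integrability, it contains a vanishing fraction of the points $\wh\la_j$. Let $\wh\la_j$ lie in a regular window $J$, and let $s_j+s_{j+1}<R$. By Lemma \ref{l:reg},
\[
\rho_J(\la_{j+1}-\la_j)=s_j+O(1/R),\qquad\rho_J(\la_{j+2}-\la_{j+1})=s_{j+1}+O(1/R).
\]
The gaps of $\mathrm{Sine}_\beta$ are a.s. positive and finite. So (ii) follows from (i) with $m=2$. \qed

\section{Discussion and additional remarks}\label{s:dis}

\subsection{The range of $\tau$ and the role of geometry}

The two bounds on $\tau$ have different origins. The lower bound makes the random impedance compact, as (A3) demands. The upper bound is used only in the choice of $\sigma$ in Section \ref{s:Q}. Heuristically, the number of channels through which the wall mixes the modes at frequency $\la$ is $\sum_{\mu_j\le\la^2}w_j^2\asymp\la^{d-1-2\tau}$. In this sense, the theorem allows any positive power of $\la$ as the number of channels, out of about $\la^{d-1}$ available ones.

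No information about billiard trajectories is needed, because Lemma \ref{l:obs} only expresses the fact that straight rays leave a bounded set. Glancing waves and the roughness of $\paD$ are absorbed by the projection $\Pi$. By \eqref{e:Kato}, each dimension of its range costs only a bounded number of eigenvalues.

\subsection{What is not proved}

The random impedance is non-local, and the invariance of circular ensembles is essential in Lemma \ref{l:KR}. The results therefore do not cover purely local impedances, nor the diagonal i.i.d.\ impedances of \cite{K24}, unless the term $W\Zc W$ is added to a bounded lossless impedance of this kind. They do not settle the conjecture of \cite{BGS84} for Dirichlet or Neumann billiards.

For $\beta=1$ and $M\ge1$, we have proved only the averaged statement (i) of Theorem \ref{t:main}. The almost sure statement would follow from an analogue of Lemma \ref{l:mix} for $\Pc_{1,M}$. Finally, the medium is homogeneous. Inhomogeneous media can trap waves away from the wall, and Lemma \ref{l:obs} need not hold for them.

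\appendix
\section{Appendix: Two lemmas on point configurations}

If $\nu$ and $\eta$ are related by \eqref{e:M}, then
\begin{equation}\label{e:count}
\#\{z\in\eta:|z-x|\le r\}\le2\nu([x-2r,x+2r]),\qquad x\in\RR,
\end{equation}
because each of these points gives the interval a harmonic measure of at least $1/2$.

\begin{lem}\label{l:bal}
The measure $\nu\in\Mf$ determines $\eta$ in \eqref{e:M}. The set $\Mf$ is vaguely closed, and the map $\nu\mapsto\eta$ is continuous. For every continuous $\Phi:\Conf\to\RR$ and every $\vep>0$, there are $k_0\in\NN$ and $\de>0$ with the following property. Let $\nu,\nu^0\in\Mf$ have primitives $F,F^0$ such that
\[
\nu^0([-k,k])\le k^3/\vep\ \ (k=1,\dots,k_0),\qquad\int_{-k_0}^{k_0}|F-F^0|\le\de .
\]
Then the corresponding configurations satisfy $|\Phi(\eta)-\Phi(\eta^0)|\le\vep$.
\end{lem}

\begin{proof}
The atoms of $\nu$ are the real points of $\eta$. The density of the remaining part of $\nu$ extends meromorphically to $\CC$. Its poles and residues in the lower half-plane give the non-real points and their multiplicities. So $\nu$ determines $\eta$.

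Let $\nu_i\in\Mf$ converge vaguely to $\nu$. By \eqref{e:count}, every subsequence has a further subsequence along which the configurations $\eta_i$ converge to some $\eta$. Let $r$ be large and such that $\eta$ has no point on $|z|=r$. The contribution to $\nu_i$ of the points with $|z|<r$ converges weakly to $\sum_{z\in\eta,\,|z|<r}\omega_z$. On a fixed interval, the rest of $\nu_i$ has a density that is constant up to a factor $1+O(1/r)$, and this density is bounded uniformly in $i$ and $r$. Letting $i\to\infty$ and then $r\to\infty$, we see that $\nu$ has the form \eqref{e:M} with this $\eta$. Uniqueness now gives the continuity.

If the last claim failed, there would be pairs $\nu_i,\nu_i^0$ violating it with $k_0=i$ and $\de=1/i$. A subsequence of $\nu_i^0$ converges vaguely, and $\nu_i-\nu_i^0\to0$ in the sense of distributions. Since the $\nu_i$ are positive measures, they converge vaguely to the same limit. This contradicts the continuity.
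\end{proof}

\begin{lem}\label{l:mix}
Let $M=0$ or $\beta=2$, and let $\Phi$ be as in Section \ref{s:proof}. Then
\[
\big|\operatorname{Cov}\big(\Phi(\Pc_{\beta,M}),\Phi(\Pc_{\beta,M}-x)\big)\big|\lesssim(1+|x|)^{-1},\qquad x\in\RR .
\]
\end{lem}

\begin{proof}
For $\beta=2$, the correlation functions are determinants of the sine kernel or of the kernel \eqref{e:kernel}. For $\beta=1$ and $M=0$, they are Pfaffians \cite{Me04}. The entries of the matrix kernel are then, up to signs, the functions $s(t)=\sin(\pi t)/(\pi t)$, $s'(t)$, and $\int_0^ts-\frac12\operatorname{sgn}t$, evaluated at differences of the points. In all cases, the entries are $O((1+|\re z-\re z'|)^{-1})$ in every horizontal strip of finite width. For \eqref{e:kernel}, this follows by integration by parts.

Let $|x|$ be large. Expand the expectation of $\Phi(\Pc_{\beta,M})\Phi(\Pc_{\beta,M}-x)$ as
\[
\sum_{k\ge0}\frac{(-1)^k}{k!}\int\varrho_k(z_1,\dots,z_k)\prod_{j=1}^k\big(1-\ee^{-f(z_j)-f(z_j-x)}\big),
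\]
where $\varrho_k$ are the correlation functions. Replace by zero all kernel entries that link $\operatorname{supp}f$ with $x+\operatorname{supp}f$. This turns the series into $(\EE\Phi(\Pc_{\beta,M}))^2$. By Hadamard's inequality, it changes $\varrho_k$ by at most $C^kk^{k/2+2}/|x|$, and these errors are summable against $C^k/k!$.
\end{proof}

\end{document}
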